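\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[left=3cm,right=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\def\CC{\mathbb C}\def\DD{\mathbb D}\def\PP{\mathbb P}\def\ZZ{\mathbb Z}
\def\Ac{\mathcal A}\def\Lc{\mathcal L}\def\Oc{\mathcal O}\def\Pc{\mathcal P}
\def\wt{\widetilde}\def\wh{\widehat}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title{Abelian surfaces as visitors: rational hosts with semiample anticanonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

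\begin{document}

\begin{abstract}
We prove that the derived category of every complex abelian surface embeds in that of a smooth, rationally connected projective variety with semiample anticanonical class. For a surface without principal polarizations the host is rational, and its anticanonical bundle is the fourth power of a globally generated line bundle. It is obtained from a projective space by following self-dual Bridgeland stable complexes through finitely many walls. There is no restriction on the Picard number or on the degree of the surface.
\end{abstract}

\maketitle

\subsection*{Keywords}
14F08 derived categories; 14K05 abelian varieties; 14J45 Fano varieties; 14E05 rational and birational maps; 14D20 moduli of sheaves and complexes.

\section{Introduction}
A smooth projective variety $X$ is a \emph{host} of a smooth projective variety $S$ if there is a fully faithful functor $D^b(S)\hookrightarrow D^b(X)$. Bondal asked whether every $S$ has a Fano host. The answer is positive for complete intersections \cite{kkll} and for curves \cite{nar,fk}, and further examples are found in \cite{kl,bfr,tufo}. Among abelian surfaces, the principally polarized ones have Fano hosts by work of Lee and Moon \cite{lm}. Their argument depends on the fact that these surfaces are Jacobians or products of curves, so it does not reach polarizations of type $(1,d)$ with $d>1$.

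In this paper we solve the problem for all abelian surfaces in its semipositive form: we look for a host which is rationally connected and has nef anticanonical class. Either condition alone is trivial to achieve. Indeed, an abelian surface hosts itself, and it is also hosted by the blow-up of any projective space containing it.

\subsubsection*{The result}
Let $A$ be a complex abelian surface and let $2d$ be the least self-intersection of an ample class on $A$. If $d\geq2$, we construct a smooth projective rational variety $X$ of dimension $4d-1$ and a globally generated line bundle $\theta$ on $X$ such that
\[
\omega_X^{\vee}\simeq\theta^{\otimes4}\qquad\text{and}\qquad D^b(A^{[k]})\hookrightarrow D^b(X)\quad\text{for }1\leq k<d,
\]
where $A^{[k]}$ is the Hilbert scheme of $k$ points (Theorem \ref{thm:main}). Together with \cite{lm}, this covers every abelian surface.

We do not settle Bondal's question itself for these surfaces. The anticanonical bundle of $X$ is not big (Remark \ref{rem:notbig}), so $X$ is not Fano.

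\subsubsection*{Flips and self-dual complexes}
The model for the construction is Thaddeus's sequence of flips of secant varieties of a curve \cite{tha}. Arcara and Bertram \cite{ab} carried it over to $K$-trivial surfaces by means of Bridgeland stability, and Martinez \cite{mar} related it to the derived dual. Flapan, Macr\`i, O'Grady and Sacc\`a \cite{fmos} followed the fixed loci of this duality through wall-crossing on K3 surfaces. The closest work to ours is that of Aravena \cite{ara}, who used these ideas to give Fano or weak Fano hosts to K3 surfaces of Picard number one. We follow his strategy: Mukai flops of moduli spaces induce standard flips of fixed loci, and these give embeddings as in \cite{bo}.

\subsubsection*{The abelian case}
Three further ingredients are needed. First, we use the non-primitive class $(0,2h,0)$, where $h$ is an ample class of minimal square. Then a self-dual object breaks into at most two pieces on a wall, whatever the Picard number is. Second, the fixed loci are irregular, and the host is a fiber of a map to $\Pic^h(A)$. Third, the anticanonical class does not come from a stability condition: it is reached only in the limit of zero volume. We therefore cross every wall, and prove global generation with the Fourier--Mukai transform.

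\section{Construction}
All varieties are complex, and $\PP(V)$ denotes the space of lines in $V$. Projective bundles are only required to be locally trivial in the \'etale topology. Duals and tensor products of complexes are derived.

Let $A$ be an abelian surface. The \emph{class} of $E\in D^b(A)$ is $\ch(E)=(r,c,s)\in\ZZ\oplus\NS(A)\oplus\ZZ$, so that $s=\chi(E)$. The Mukai pairing
\[
\langle(r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's
\]
computes $-\chi(E,E')$. We fix an ample class $h$ of minimal square, we write $h^2=2d$, and we assume $d\geq 2$ until Theorem \ref{thm:main}. Minimality is used only through the next statement.

\begin{lemma}\label{lem:minimal}
If $c\in\NS(A)$ satisfies $c^2>0$ and $0\leq c\cdot h\leq h^2$, then $c=h$.
\end{lemma}

\begin{proof}
By the Hodge index theorem $c\cdot h\neq0$, so $c$ is ample, because $A$ is abelian. Hence $(h^2)^2\leq c^2h^2\leq(c\cdot h)^2\leq(h^2)^2$. Equality holds throughout, and this forces $c=h$.
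\end{proof}

\subsection{Stability conditions}
Let $\Ac$ be the tilt of $\operatorname{Coh}(A)$ at $h$-slope zero. Its objects are the complexes $E$ with cohomology in degrees $-1$ and $0$ such that $\mathcal H^{-1}(E)$ is torsion free with Harder--Narasimhan slopes $\leq0$, and $\mathcal H^0(E)$ modulo torsion has Harder--Narasimhan slopes $>0$. For $t>0$ put
\[
Z_t(r,c,s)=t^2dr-s+\sqrt{-1}\,t\,(c\cdot h).
\]
We will use the following known results.

\begin{enumerate}
\item[(S1)] The pairs $\sigma_t=(Z_t,\Ac)$ form a continuous family of stability conditions with the support property. Stability is open, semistability is closed, and the walls for a given class are locally finite. The class $u$ of a stable object satisfies $\langle u,u\rangle\geq0$ \cite[Sections 6, 9 and 15]{bri}.

\item[(S2)] The $\sigma_t$-semistable objects of $\Ac$ of class $u$ have a proper good moduli space $M_t(u)$, whose points are the S-equivalence classes \cite{toda,ahlh}. The stable locus $M^s_t(u)$ is smooth of dimension $\langle u,u\rangle+2$, and $(\alpha,\beta)\mapsto\tr(\alpha\circ\beta)$ is a symplectic form on it \cite{muk,ina}. For a stability condition lying on no wall, the moduli space is projective \cite{myy}.

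\item[(S3)] Let $\Pc_t$ be the abelian category of $\sigma_t$-semistable objects of phase $1/2$. It has finite length, and $\DD E:=E^\vee[1]$ is an exact duality of $\Pc_t$ \cite{mar}. On classes, $\DD$ acts by $(r,c,s)\mapsto(-r,c,-s)$.

\item[(S4)] The Fourier--Mukai transform $D^b(A)\to D^b(\wh A)$ acts on classes by $(r,c,s)\mapsto(s,-\wh c,r)$, where $\wh h$ is ample of square $2d$. It sends $\sigma_t$-semistable objects to $\wh\sigma_{1/dt}$-semistable objects, where $\wh\sigma$ is defined as above from $(\wh A,\wh h)$ \cite{myy,yy}.
\end{enumerate}

In particular, the class $(r,c,s)$ of a stable object of $\Pc_t$ satisfies
\begin{equation}\label{eq:numerics}
s=t^2dr,\qquad c\cdot h>0,\qquad c^2\geq2rs=2t^2dr^2.
\end{equation}

\begin{lemma}\label{lem:amplitude}
For $E\in\Pc_t$ and $\alpha\in\Pic^0(A)$ one has $H^i(A,E\otimes\alpha)=0$ unless $i\in\{0,1\}$.
\end{lemma}

\begin{proof}
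The object $G=\alpha^\vee[1]$ lies in $\Ac$ and is semistable of phase $1$. Therefore $H^i(E\otimes\alpha)=\Hom(G,E[i+1])$ vanishes for $i\leq-1$. Its Serre dual $\Hom(E,G[1-i])$ vanishes for $i\geq2$.
\end{proof}

\subsection{Self-dual objects}
Set $v=(0,2h,0)$, and consider the finite set
\[
W=\{(r,h,s)\ :\ r\geq1,\ s\geq1,\ rs\leq d\}.
\]
For $w=(r,h,s)\in W$ put $\bar w=v-w=(-r,h,-s)$ and $t_w=\sqrt{s/rd}$. We call the numbers $t_w$ \emph{critical values}, and we list them as $1=\tau_0>\tau_1>\dots>\tau_n$. We also set $\tau_{n+1}=0$.

\begin{lemma}\label{lem:factors}
Let $w\in W$ and $\tau=t_w$.
\begin{enumerate}
\item Every object of $\Pc_\tau$ of class $w$ or $\bar w$ is stable.
\item Every torsion free sheaf $F\in\Ac$ of class $w$ is $\sigma_\tau$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some Jordan--H\"older factor has nonzero rank. By \eqref{eq:numerics} and Lemma \ref{lem:minimal} its first Chern class is $h$. Every factor has $c\cdot h>0$, so there is no other one.

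(2) Otherwise $F$ has a stable proper subobject $G$ in $\Ac$ of phase at least $1/2$. Let $(r',c',s')$ be its class. The object $G$ is a sheaf with a nonzero map to $F$, so $r'>0$. From $\operatorname{Re}Z_\tau(G)\leq0$ we get $s'>0$, hence $(c')^2\geq2r's'>0$, and $c'=h$ by Lemma \ref{lem:minimal}. Then $Z_\tau(F/G)$ is real and nonnegative, which is impossible for a nonzero object of $\Ac$.
\end{proof}

\begin{lemma}\label{lem:twofactors}
Let $E\in\Pc_\tau$ be strictly semistable of class $v$, with $E\simeq\DD E$. Suppose that $E$ is $\sigma_t$-stable for values of $t$ arbitrarily close to $\tau$. Then $E$ has exactly two Jordan--H\"older factors $F$ and $\DD F$, where $F$ has class $w\in W$ and $\tau=t_w$.
\end{lemma}

\begin{proof}
Suppose that all factors have rank zero. Then they have $s=0$, so they remain stable of phase $1/2$ for $t$ near $\tau$. This contradicts the hypothesis.

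Let $F$ be a factor of class $(r,c,s)$ with $r\neq0$. By (S3), $\DD F$ is a factor too. It has rank $-r$, so it is different from $F$, and we may assume $r>0$. It follows that $2c\cdot h\leq2h^2$. Since $c^2>0$ by \eqref{eq:numerics}, Lemma \ref{lem:minimal} gives $c=h$, and there are no further factors. Finally, \eqref{eq:numerics} gives $s=\tau^2dr>0$ and $rs\leq d$.
\end{proof}

The functor $\DD$ is defined on families, so it induces an involution $\iota$ of $M_t(v)$. Let $\Sigma_t$ be its fixed locus in $M^s_t(v)$. By Lemma \ref{lem:twofactors}, $\Sigma_t$ does not change while $t$ moves in an interval $(\tau_{i+1},\tau_i)$.

\begin{lemma}\label{lem:lagrangian}
The involution $\iota$ is antisymplectic, and $\Sigma_t$ is smooth of pure dimension $4d+1$. Every proper connected component of $\Sigma_t$ is projective.
\end{lemma}

\begin{proof}
Dualizing sends $\alpha\in\Ext^1(E,E)$ to $-\alpha^\vee$. Transposition preserves traces and reverses compositions, with a sign when both classes have degree one. Thus
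\[
\tr(\alpha^\vee\circ\beta^\vee)=-\tr(\beta\circ\alpha)=\tr(\alpha\circ\beta).
\]
The shift $[1]$ multiplies traces by $-1$, so $\iota$ is antisymplectic. Its fixed locus is therefore smooth and Lagrangian in $M_t^s(v)$, which has dimension $8d+2$.

The points of $\Sigma_t$ remain stable for a general stability condition near $\sigma_t$. By (S2), a proper component then has an injective, hence finite, morphism to a projective scheme.
\end{proof}

Since $\chi(E)=0$ for $E$ of class $v$, scalars act trivially on the line $\det R\Gamma(A,E\otimes\alpha)^{\vee}$, for any $\alpha\in\Pic^0(A)$. These lines therefore form a line bundle $\theta_\alpha$ on $M^s_t(v)$. We write $\theta$ for $\theta_{\Oc}$.

\begin{definition}
A \emph{good component} of $\Sigma_t$ is a proper connected component $Y$, together with a morphism $f:Y\to\Pic^h(A)$, such that $\omega_Y\otimes\theta^{\otimes4}$ is a pullback along $f$.
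\end{definition}

\section{Wall-crossing: from Mukai flops to standard flips}\label{sec:walls}
Fix a critical value $\tau$, and choose $t_-<\tau<t_+$ close to it. By (S1) there are $\iota$-equivariant proper morphisms $\pi_\pm:M_{t_\pm}(v)\to M_\tau(v)$, which are isomorphisms over $M^s_\tau(v)$.

\subsection{The moduli spaces}
By Lemma \ref{lem:factors}, the space
\[
B=\bigsqcup_{w\in W,\ t_w=\tau}M_\tau(w)\times M_\tau(\bar w)
\]
is smooth and proper, and the direct sum maps it injectively to $M_\tau(v)$. Let $M_0$ be the union of its image with $M^s_\tau(v)$. The complement of $M_0$ is the union of the images of $M_\tau(u)\times M_\tau(v-u)$, over the finitely many other splittings of $v$ into classes of objects of $\Pc_\tau$. Hence $M_0$ is open. We put $M_\pm=\pi_\pm^{-1}(M_0)$.

Take $(F,F')\in B$, with $F$ of class $w=(r,h,s)$. From now on $r$, $s$ and the numbers derived from them are regarded as locally constant functions on $B$. The objects $F$ and $F'$ are stable of the same phase and not isomorphic. So $\Ext^\bullet(F',F)$ is concentrated in degree one, and
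\[
V:=\Ext^1(F',F)\quad\text{has dimension}\quad m=\langle w,\bar w\rangle=2d+2rs.
\]
The phase of $F$ is smaller than $1/2$ at $t_+$, and larger at $t_-$. Therefore the fibers of $\pi_+$ and $\pi_-$ over $F\oplus F'$ consist, respectively, of the nonsplit extensions
\[
F\to E\to F'\qquad\text{and}\qquad F'\to E\to F,
\]
and these are all stable. In particular $M_+$ and $M_-$ are smooth and symplectic.

The extensions are parametrized by projective bundles $P_\pm\to B$, with fibers $\PP(V)$ and $\PP(V^\vee)$. The maps $P_\pm\to M_\pm$ are closed embeddings. Indeed, since there are no nonzero morphisms between $F$ and $F'$, the subobject of an extension is unique and has no first order deformation inside $E$. The codimension of $P_\pm$ is
\[
8d+2-2(2d-2rs+2)-(m-1)=m-1\geq2.
\]
In the universal extension over a fiber, the subobject is twisted by $\Oc(1)$. Since $\chi(F)=s$ and $\chi(F')=-s$, we obtain
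\begin{equation}\label{eq:degrees}
\theta|_{\PP(V)}\simeq\Oc(-s),\qquad\theta|_{\PP(V^\vee)}\simeq\Oc(s).
\end{equation}

We recall Mukai's elementary transformation \cite[Section 3]{muk}. Let $P\to B$ be a $\PP^{m-1}$-bundle of codimension $m-1$ in a holomorphic symplectic manifold. The symplectic form identifies its normal bundle with $\Omega_{P/B}$. So the exceptional divisor $D$ of the blow-up of $P$ is a bundle of flag varieties
\[
\{(x,\xi)\in\PP(V)\times\PP(V^\vee):\xi(x)=0\},
\]
on which $\Oc(D)$ restricts to $\Oc(-1,-1)$. The divisor $D$ can be blown down along its second projective bundle structure. The resulting complex manifold is the Mukai flop.

\begin{proposition}\label{prop:flop}
The space $M_-$ is the Mukai flop of $M_+$ along $P_+$. If $p:\wt M\to M_+$ and $q:\wt M\to M_-$ are the two blow-down maps, then
\begin{equation}\label{eq:theta}
q^*\theta\simeq p^*\theta\otimes\Oc(-sD).
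\end{equation}
\end{proposition}

\begin{proof}
Let $M'$ be the Mukai flop, which is proper over $M_0$, and let $\theta'$ be the transform of $\theta$ on $M'$. The pullback of $\theta'$ to the blow-up is $p^*\theta\otimes\Oc(jD)$ for some $j$. By \eqref{eq:degrees} it restricts to $\Oc(-s-j,-j)$ on a flag variety. Hence $j=-s$, and $\theta'$ has degree $s>0$ on the fibers of $M'\to M_0$.

Thus $(M',\theta')$ and $(M_-,\theta)$ are smooth, relatively polarized over $M_0$, and isomorphic outside subsets of codimension at least two. They are the relative Proj of the same sheaf of graded algebras, so they coincide.
\end{proof}

\subsection{The fixed loci}
The involution acts on $B$ by $(F,F')\mapsto(\DD F',\DD F)$. Its fixed points are the pairs $(F,\DD F)$, and we identify them with the points of $\bigsqcup M_\tau(w)$.

\begin{lemma}\label{lem:eigenspaces}
Over a fixed point of $B$, the action of $\iota$ on $\PP(V)$ is induced by a linear involution of $V$ whose eigenspaces have dimensions
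\[
a=d+rs+2s\qquad\text{and}\qquad b=d+rs-2s.
\]
\end{lemma}

\begin{proof}
One has $V=\Hom(F^\vee,F)=H^0(F\otimes F)$. The extension defined by $e\in V$ is the cone of $e$, and $\DD$ sends it to the cone of the transpose of $e$. Hence $\iota$ is induced by the exchange of the two factors of $F\otimes F$.

This complex has hypercohomology only in degree zero, so the eigenspaces have dimensions $\chi(\Sym^2F)$ and $\chi(\wedge^2F)$. Their sum is $m$. Their difference is $4s$, because $\ch(\Sym^2F)-\ch(\wedge^2F)=(r,2h,4s)$ is the second Adams operation applied to $w$.
\end{proof}

\begin{proposition}\label{prop:flip}
Let $(Y_+,f_+)$ be a good component of $\Sigma_{t_+}$. Then there are a good component $(Y_-,f_-)$ of $\Sigma_{t_-}$, a possibly empty union $S$ of connected components of $\bigsqcup M_\tau(w)$, and a diagram over $M_0$ and over $\Pic^h(A)$
\[
\begin{tikzcd}
&\wt Y\ar[swap]{dl}{p}\ar{dr}{q}&\\
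Y_+&&Y_-
\end{tikzcd}
\]
with the following properties.
\begin{enumerate}
\item The map $p$ is the blow-up of $Q_+=Y_+\cap P_+$. This is a $\PP^{b-1}$-bundle over $S$, whose normal bundle restricts to $\Oc(-1)^{\oplus a}$ on the fibers.
\item The map $q$ is the blow-up of $Q_-=Y_-\cap P_-$. This is a $\PP^{a-1}$-bundle over $S$, whose normal bundle restricts to $\Oc(-1)^{\oplus b}$ on the fibers.
\item The two maps have the same exceptional divisor $Q_+\times_SQ_-$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:twofactors} we have $Y_+\subset M_+$. The scheme $Q_+$ is a union of connected components of the fixed scheme of $P_+$, so it is smooth. Since $a\neq b$, monodromy cannot exchange the two eigenspaces of $V$. Each component of $Q_+$ is therefore a projective bundle over a component of some $M_\tau(w)$, with fiber $\PP(V')$ for a nonzero eigenspace $V'\subset V$.

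The normal bundle of $Q_+$ in $Y_+$ is the invariant part of the restriction of $N_{P_+/M_+}$. By Lemma \ref{lem:lagrangian}, the isomorphism $N_{P_+/M_+}\simeq\Omega_{P_+/B}$ changes the sign of the action. So we must take the anti-invariant part of $\Omega_{\PP(V)}|_{\PP(V')}$, which is the conormal bundle of $\PP(V')$. This gives
\begin{equation}\label{eq:normal}
N_{Q_+/Y_+}|_{\PP(V')}\simeq(V')^\perp\otimes\Oc(-1),\qquad (V')^\perp\subset V^\vee.
\end{equation}

Suppose that $\dim V'=a$, and let $\ell\subset\PP(V')$ be a line. By \eqref{eq:normal} we have $K_{Y_+}\cdot\ell=b-a=-4s$, while $\theta\cdot\ell=-s$ by \eqref{eq:degrees}. But $f_+$ contracts $\ell$, so $(K_{Y_+}+4\theta)\cdot\ell=0$, a contradiction. Hence $\dim V'=b$ on every component. This proves the claims about $Q_+$ in (1).

Put $U=Y_+\setminus Q_+$. Let $\wt Y$ be the closure of $U$ in $\wt M$, and let $Y_-$ be the connected component of the fixed locus of $M_-$ which contains $U$. Then $\wt Y$ is the blow-up of $Y_+$ along $Q_+$, so it is proper. The set $U$ is open and dense in $Y_-$, so $Y_-=q(\wt Y)$ is a proper component of $\Sigma_{t_-}$. Moreover $\wt Y$ is the blow-up of $Y_-$ along the smooth scheme $Q_-$.

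By \eqref{eq:normal}, $\wt Y$ meets the flag variety over a point of $S$ in $\PP(V')\times\PP((V')^\perp)$. Here $q$ is the second projection and $\Oc(D)$ restricts to $\Oc(-1,-1)$. This proves (2) and (3).

The morphism $f_+\circ p$ contracts the fibers of $q$, which are projective spaces, so it descends to a morphism $f_-$. Finally,
\[
p^*K_{Y_+}+(a-1)D=K_{\wt Y}=q^*K_{Y_-}+(b-1)D.
\]
Together with \eqref{eq:theta} and $a-b=4s$, this gives $q^*(K_{Y_-}+4\theta)=p^*(K_{Y_+}+4\theta)$. Hence $Y_-$ is good.
\end{proof}

\subsection{The sequence of flips}\label{subsec:sequence}
For $0\leq k<d$ put $w_k=(1,h,d-k)\in W$ and $t_k=t_{w_k}$. By Lemma \ref{lem:factors} there is an injective morphism
\[
A^{[k]}\times\Pic^h(A)\longrightarrow M_{t_k}(w_k),\qquad(Z,L)\longmapsto L\otimes I_Z.
\]
Both sides are smooth and proper of dimension $2k+2$, so this is an isomorphism onto a connected component $S_k$.

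We start at $t_0=\tau_0=1$. Let $Y_0\subset P_-$ be the locus lying over $S_0=\Pic^h(A)$, and let $f_0$ be its projection. The fiber of $f_0$ over $L$ is $\PP(H^0(L^{2})^\vee)\simeq\PP^{4d-1}$, and it parametrizes the triangles
\begin{equation}\label{eq:extension}
L^\vee[1]\longrightarrow E_\xi\longrightarrow L\xrightarrow{\ \xi\ }L^\vee[2].
\end{equation}
The exchange of factors is trivial on $L^\vee\otimes L^\vee$, so every $E_\xi$ is self-dual. Thus $Y_0$ is a proper subvariety of $\Sigma_{t_-}$ of dimension $4d+1$, and it is a connected component by Lemma \ref{lem:lagrangian}. By \eqref{eq:degrees}, $\theta$ restricts to $\Oc(d)$ on $\PP^{4d-1}$, so $Y_0$ is good.

Applying Proposition \ref{prop:flip} at $\tau_1,\dots,\tau_n$, we obtain good components
\[
Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_n,\qquad f_i:Y_i\to\Pic^h(A),
\]
where the points of $Y_i$ are $\sigma_t$-stable for $\tau_{i+1}<t<\tau_i$.

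\begin{lemma}\label{lem:hilbert}
For $1\leq k<d$, the base $S$ of the flip at the critical value $t_k$ contains $S_k$. The induced map $S_k\to\Pic^h(A)$ is the second projection.
\end{lemma}

\begin{proof}
Fix $L\in\Pic^h(A)$. Choose distinct points $Z=\{x_1,\dots,x_k\}$ which impose independent conditions on the $d$-dimensional space $H^0(L)$, and trivialize $L$ at these points. Let $\xi\in H^0(L^2)^\vee$ be the sum of the $k$ evaluations. By \eqref{eq:extension}, $H^0(E_\xi)$ is the kernel of the bilinear form $(u,u')\mapsto\sum u(x_i)u'(x_i)$ on $H^0(L)$. Therefore $h^0(E_\xi)=d-k$.

Suppose that, as $t$ decreases from $1$, the object $E_\xi$ first ceases to be stable at some $\tau>t_k$. By Lemma \ref{lem:twofactors} it lies in the corresponding $P_+$. So there is an exact sequence $0\to G\to E_\xi\to\DD G\to0$ in $\Pc_\tau$, with $G$ of class $(r,h,s)\in W$. Lemma \ref{lem:amplitude} gives
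\[
h^0(E_\xi)\geq h^0(G)\geq s\geq s/r=\tau^2d>d-k,
\]
a contradiction.

Hence $E_\xi$ is untouched by the earlier flips, and it is $\sigma_{t_k}$-semistable. The composition of $L\otimes I_Z\to L$ with $\xi$ is the restriction of $\xi$ to $H^0(L^2\otimes I_Z)$, which is zero. So there is a nonzero map $L\otimes I_Z\to E_\xi$. Its source is stable in $\Pc_{t_k}$, hence it is a Jordan--H\"older factor. This means that $E_\xi$ is a point of $Q_+$ over $(Z,L)\in S_k$, and its image in $\Pic^h(A)$ is $L$. Such pairs $(Z,L)$ are dense in $S_k$, which proves both claims.
\end{proof}

\subsection{An example}
Take $d=3$, so that the fibers of $f_0$ are isomorphic to $\PP^{11}$. The critical values below $1$ are the following.
\begin{center}
\begin{tabular}{c|c|c|c}
$(r,s)$&$t_w^2$&fiber of $Q_+$&fiber of $Q_-$\\ \hline
$(1,2)$&$2/3$&point&$\PP^8$\\
$(1,1)$&$1/3$&$\PP^1$&$\PP^5$\\
$(2,1)$&$1/6$&$\PP^2$&$\PP^6$\\
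$(3,1)$&$1/9$&$\PP^3$&$\PP^7$
\end{tabular}
\end{center}
The first step blows up $A\subset\PP^{11}$, and the second one flips its secant lines. We do not need to decide whether $S$ is empty in the last two steps.

\section{Derived embedding and the anticanonical bundle}

\subsection{Setup and strategy}
Choose a point $L\in\Pic^h(A)$ which is a regular value of all the $f_i$, and of the induced maps on the bases $S$ of all the flips. Put
\[
X_i=f_i^{-1}(L),\qquad X=X_n.
\]
By transversality, each diagram of Proposition \ref{prop:flip} restricts to a diagram
\[
X_{i-1}\xleftarrow{\ p\ }\wt X_i\xrightarrow{\ q\ }X_i
\]
with the same properties (1)--(3), where $S$ is replaced by its smooth fiber $S_L$. We keep the notation $Q_\pm$ and $D$ for the restricted centers and exceptional divisor.

Since $X_0=\PP^{4d-1}$, every $X_i$ is a smooth projective rational variety. Since $Y_i$ is good and the normal bundle of $X_i$ in $Y_i$ is trivial,
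\begin{equation}\label{eq:canonical}
\omega_{X_i}^\vee\simeq\theta^{\otimes4}.
\end{equation}
Two things remain to be proved.
\begin{enumerate}
\item[$\circ$] Each flip keeps the previous derived category and adds that of $S_L$ (Section \ref{subsec:derived}).
\item[$\circ$] After the last flip, $\theta$ is globally generated (Section \ref{subsec:free}).
\end{enumerate}

\subsection{Derived categories of the flips}\label{subsec:derived}
The next proposition is due to Bondal and Orlov \cite{bo}; see \cite{bfr} for the full semiorthogonal decomposition. We include a proof, because our projective bundles need not come from vector bundles.

\begin{proposition}\label{prop:derived}
For $1\leq i\leq n$ there are fully faithful functors $D^b(X_{i-1})\hookrightarrow D^b(X_i)$ and $D^b(S_L)\hookrightarrow D^b(X_i)$.
\end{proposition}

\begin{proof}
The functor $\Phi=Rq_*Lp^*$ has the right adjoint $\Psi=Rp_*(Lq^*(-)\otimes\Oc((b-1)D))$. Both commute with flat base change over $M_0$. It is therefore enough to prove that the unit $\mathrm{id}\to\Psi\Phi$ is an isomorphism after base change to the complete local ring of a closed point of $M_0$. This is clear outside $S_L$.

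Over a point of $S_L$, the reduced closed fiber of $X_{i-1}$ is $\PP^{b-1}$. Its conormal bundle $N^\vee$ is an extension of copies of $\Oc$ and $\Oc(1)$. So $\Sym^eN^\vee$ and $\Sym^eN^\vee(1)$ have no higher cohomology for any $e\geq0$. By Grothendieck's existence theorem, $\Oc(1)$ and its $b$ sections extend to an ample line bundle $\Lc$ generated by $b$ sections. The Koszul complex of these sections shows that $\Lc^{-j}$, for $0\leq j\leq b-1$, generate all powers of $\Lc$. Hence they generate all perfect complexes up to direct summands.

The bundle $p^*\Lc\otimes\Oc(D)$ is trivial on the fibers of $q$, so it has the form $q^*\Lc'$. Recall that $Rq_*\Oc(jD)=\Oc$ for $0\leq j\leq b-1$, and that $Rp_*\Oc(jD)=\Oc$ for $0\leq j\leq a-1$. Since $a>b$, for $0\leq j\leq b-1$ we find
\[
\Phi(\Lc^{-j})=(\Lc')^{-j},\qquad
\Psi\Phi(\Lc^{-j})=\Lc^{-j}\otimes Rp_*\Oc((b-1-j)D)=\Lc^{-j}.
\]
On these generators the unit is a map of line bundles which is invertible outside $Q_+$. As $Q_+$ has codimension $a\geq2$, it is invertible everywhere. Thus $\Phi$ is fully faithful.

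The second functor is the pullback from $S_L$ to $Q_-$, followed by the pushforward to $X_i$. It sends skyscraper sheaves to the structure sheaves of the pairwise disjoint fibers $\Pi\simeq\PP^{a-1}$. The normal bundle $N_\Pi$ is an extension of $\Oc(-1)^{\oplus b}$ by $\Oc^{\oplus e}$, where $e$ is the dimension of the relevant component of $S_L$. Since $b<a$, the group $H^j(\Pi,\wedge^lN_\Pi)$ vanishes unless $j=0$ and $l\leq e$. By the local-to-global spectral sequence, $\Ext^l(\Oc_\Pi,\Oc_\Pi)$ is $\CC$ for $l=0$ and vanishes for $l>e$. This is the criterion for full faithfulness of \cite[Theorem 1.1]{bo}.
\end{proof}

\subsection{The limit of zero volume}\label{subsec:free}

\begin{lemma}\label{lem:vanishing}
If $E$ is a point of $Y_n$, then $H^\bullet(A,E\otimes\alpha)=0$ for general $\alpha\in\Pic^0(A)$.
\end{lemma}

\begin{proof}
The object $E$ is $\sigma_t$-stable for all small $t$. By (S4), a shift $\wh E$ of its Fourier--Mukai transform lies in the heart $\wh\Ac$, has class $(0,2\wh h,0)$, and is $\wh\sigma_u$-semistable of phase $1/2$ for all large $u$.

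If $\mathcal H^{-1}(\wh E)$ were nonzero, the subobject $\mathcal H^{-1}(\wh E)[1]$ would have negative rank. Its phase would then exceed $1/2$ for large $u$. Hence $\wh E$ is a sheaf of rank zero. Up to a shift, its derived fiber at $\alpha$ is $R\Gamma(A,E\otimes\alpha)$, and this vanishes outside its support.
\end{proof}

\begin{proposition}\label{prop:free}
The line bundle $\theta$ is globally generated on $X$.
\end{proposition}

\begin{proof}
The bundles $\theta_\alpha|_X$ form a family parametrized by $\Pic^0(A)$. As $X$ is rational, they are all isomorphic to $\theta|_X$.

By Lemma \ref{lem:amplitude}, the complexes $R\Gamma(A,E\otimes\alpha)$ for $E\in X$ are represented, \'etale locally on $X$, by a map between two vector bundles in degrees $0$ and $1$. The two ranks agree because $\chi(E)=0$. The determinants of these maps glue to a section $\vartheta_\alpha$ of $\theta_\alpha$, which is nonzero at $E$ exactly when $H^\bullet(E\otimes\alpha)=0$. By Lemma \ref{lem:vanishing}, the sections $\vartheta_\alpha$ have no common zero.
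\end{proof}

\begin{theorem}\label{thm:main}
Every complex abelian surface $A$ has a smooth, rationally connected projective host with semiample anticanonical class.

More precisely, let $2d$ be the least self-intersection of an ample class on $A$, and suppose $d\geq2$. Then there is a smooth projective rational variety $X$ of dimension $4d-1$ such that:
\begin{enumerate}
\item $\omega_X^\vee\simeq\theta^{\otimes4}$ for a globally generated line bundle $\theta$;
\item there is a fully faithful functor $D^b(A^{[k]})\hookrightarrow D^b(X)$ for every $1\leq k<d$, and in particular $D^b(A)\hookrightarrow D^b(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $d=1$, then $A$ is principally polarized. It has a Fano host by \cite{lm}, and Fano manifolds are rationally connected.

Let $d\geq2$ and $X=X_n$. Statement (1) follows from \eqref{eq:canonical} and Proposition \ref{prop:free}. For (2), let $i$ be the index with $\tau_i=t_k$. By Lemma \ref{lem:hilbert}, $A^{[k]}$ is a connected component of the base $S_L$ of the flip $X_{i-1}\dashrightarrow X_i$. Proposition \ref{prop:derived} then gives
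\[
D^b(A^{[k]})\hookrightarrow D^b(X_i)\hookrightarrow D^b(X_{i+1})\hookrightarrow\cdots\hookrightarrow D^b(X).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:notbig}
The variety $X$ is never weak Fano. The sections $\vartheta_\alpha$ cut out a family of curves in $\wh A$ parametrized by $X$. It defines a morphism $g:X\to|N|\simeq\PP^{4d-1}$ with $g^*\Oc(1)\simeq\theta$, where $N$ is a line bundle of class $2\wh h$. By self-duality and Serre duality, the support of every curve of the family is invariant under $-1$.

If $g$ were dominant, $N$ would be symmetric and $-1$ would act on $H^0(N)$ by a sign. This is impossible: the holomorphic Lefschetz formula bounds the absolute value of the trace by $4$, whereas $h^0(N)=4d\geq8$. Hence $K_X^{4d-1}=0$, and a Fano host would require a different construction.
\end{remark}

\end{document}
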